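\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A.1}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Diag}{Diag}

\newcommand{\StateA}{\begin{thmA}
Let $n,m\geq 0$, and let $G$ be a group with a subgroup of finite index isomorphic to $\Z^n\times F_m$.
For any finite monoid generating set $X$ of $G$ and any regular language $R\subseteq X^*$, the series $C_R(z)$ is the diagonal of a rational series.
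\end{thmA}}
\newcommand{\StateCor}{\begin{corA}
For each $N\in\Z$, the conclusion of Theorem~A holds for the group $\mathrm{BS}(N,N)$.
\end{corA}}
\newcommand{\StateB}{\begin{thmB}
Let $G$ be a virtually abelian group of rank $n$.
For any finite monoid generating set $X$ of $G$ and any regular language $R\subseteq X^*$, the series $C_R(z)$ is the diagonal of an $\N$-rational series in $n+1$ variables.
\end{thmB}}

\begin{document}

\title[Cogrowth series as explicit diagonals]{On writing the cogrowth series of a virtually $\Z^n\times F_m$ group as a diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every cogrowth series of a virtually $\Z^n\times F_m$ group is the diagonal of a rational function.
We give a short, self-contained proof which writes down such a function; it uses neither context-free languages, nor semilinear sets, nor the theorem of Denef and Lipshitz.
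\end{abstract}
\maketitle

\section{Introduction}

Given a group $G$ with a finite monoid generating set $X$, the \emph{cogrowth} problem asks how many words of each length evaluate to the identity.
Following Bishop~\cite{Bishop}, we allow the words to be drawn from any regular language $R\subseteq X^*$, and write $C_R(z)$ for the resulting generating function.
The two customary versions of the cogrowth series arise when $R$ consists of all words, or of the freely reduced words.

The nature of this series reflects the structure of the group.
Kouksov~\cite{Kouksov} showed that the series for reduced words is rational exactly when $G$ is finite, and the series is algebraic for virtually free groups by work of Muller and Schupp~\cite{MS} and of Chomsky and Sch\"utzenberger~\cite{CS}.
Elder, Rechnitzer, Janse van Rensburg and Wong~\cite{ERJW} proved that it is D-finite for the standard generators of the Baumslag-Solitar group
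\[
	\mathrm{BS}(N,N)=\langle a,t\mid ta^Nt^{-1}=a^N\rangle,
\]
and Aggarwal, Elder and Rechnitzer~\cite{AER} have recently analysed further presentations with D-finite cogrowth series.
On the other hand, Garrabrant and Pak~\cite{GP} found a generating set of a direct product of two free groups for which D-finiteness fails.

The purpose of this paper is to give a simple proof of the following theorem of Bishop~\cite{Bishop}.

\StateA

As observed in \cite{Bishop}, this extends the result of \cite{ERJW} to all generating sets.

\StateCor

In answer to a question of Pak and Soukup~\cite{PS}, Bishop also showed that the rational series can be chosen $\N$-rational when $G$ is virtually abelian.
We recover this too, with a number of variables that depends only on the rank.

\StateB

The proof of Theorem~A in \cite{Bishop} passes to a normal subgroup, handles the free factor with deterministic context-free languages~\cite{MS,CS}, and handles the abelian factor with Presburger and semilinear sets~\cite{GS,ES}.
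This yields a multivariate algebraic series, which is converted to a rational one by a theorem of Denef and Lipshitz~\cite{DL}.
That last step rests on substantial commutative algebra (see~\cite{Yurkevich}), since an arbitrary algebraic series must first be expressed through an equation to which the implicit function theorem applies.

Our observation is that the cogrowth problem already comes with equations of this kind.
Walks in a tree are governed by a quadratic system $\by=z\Phi(\by)$, and Lagrange inversion expresses the solution of such a system as the constant term of a rational function.
The abelian factor only contributes further variables to this constant term.
The outcome is the closed formula~\eqref{eq:formula}, and none of the results quoted above is needed.

The individual tools are not new, although we prove each of them in full.
Labelling by cosets is the Reidemeister--Schreier method, used for the same purpose in \cite{Bishop}.
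Recording a central coordinate by a variable, and then taking a constant term, is the method of \cite{ERJW,AER}.
First-passage equations on trees are classical in the theory of random walks~\cite{Lalley,Woess}.
Lemma~\ref{lem:lagrange} is a form of Good's inversion formula~\cite{Good}, and the second step of its proof is the argument behind Jacobi's residue formula (see~\cite{Gessel,Xin}).
For a single equation, the use of such a formula to produce a diagonal is due to Furstenberg~\cite{Furstenberg}.

We proceed as follows.
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:lagrange} proves the inversion formula.
In Section~\ref{sec:cosets} we replace words by paths in a finite graph, and in Section~\ref{sec:walks} we find the quadratic system which counts them.
The results above are then deduced in Section~\ref{sec:main}.

\section{Notation and background}\label{sec:background}

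Throughout, $H=\Z^n\times F_m$ is a subgroup of finite index in $G$, not necessarily normal.
We write $\overline{w}$ for the group element represented by a word $w$.

\subsection{Cogrowth series}

A language $R\subseteq X^*$ is \emph{regular} if it is accepted by a deterministic finite automaton.
Its \emph{cogrowth series} is $C_R(z)=\sum_{k\geq0}c_kz^k$, where $c_k$ is the number of words $w\in R$ of length $k$ with $\overline{w}=1$.

\subsection{Rational series and diagonals}

Let $\bx=(x_1,\ldots,x_d)$, and write $\bx^a=x_1^{a_1}\cdots x_d^{a_d}$ for $a\in\Z^d$.
A \emph{rational series} is the expansion of $P/Q$, where $P,Q\in\Q[\bx]$ and $Q(0)\neq0$.
The \emph{$\N$-rational series} are those built from $\N[\bx]$ using sums, products, and the operation $f\mapsto1/(1-f)$ on series with $f(0)=0$.
The \emph{diagonal} $\Diag(f)$ of $f\in\Q[[\bx]]$ is the series in $z$ whose coefficient of $z^k$ is the coefficient of $(x_1\cdots x_d)^k$ in $f$.
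The following fact is standard.

\begin{lemma}\label{lem:section}
Let $L\geq1$.
If $C(z^L)$ is the diagonal of a rational series, then so is $C(z)$.
\end{lemma}

\begin{proof}
Let $C(z^L)=\Diag(P/Q)$, and form the product of the polynomials $Q(\zeta_1x_1,\ldots,\zeta_dx_d)$ over all $d$-tuples of $L$-th roots of unity.
This product is Galois invariant, and is unchanged when any variable is multiplied by an $L$-th root of unity.
So it equals $Q_0(x_1^L,\ldots,x_d^L)$ for some $Q_0\in\Q[\bx]$ with $Q_0(0)\neq0$.
Rewrite $P/Q$ over this denominator, and let $P_0(x_1^L,\ldots,x_d^L)$ be the sum of the terms of the new numerator whose exponents are all divisible by $L$.
The coefficient of $\bx^a$ in $P_0/Q_0$ is then that of $\bx^{La}$ in $P/Q$, and so $C(z)=\Diag(P_0/Q_0)$.
\end{proof}

\section{Lagrange inversion}\label{sec:lagrange}

Let $K$ be a commutative $\Q$-algebra and let $\by=(y_1,\ldots,y_r)$.
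We compute in the ring $K[\by^{\pm1}][[z]]$ of power series in $z$ whose coefficients are Laurent polynomials in $\by$.
The \emph{constant term} $\CT_\by$ is the $K[[z]]$-linear map to $K[[z]]$ which extracts the coefficient of $\by^0$.
For $g\in K[\by][[z]]$ and $\beta\in K[[z]]^r$, we write $g(\beta)\in K[[z]]$ for the result of substituting $\by=\beta$.

\begin{lemma}\label{lem:lagrange}
Let $\Phi_1,\ldots,\Phi_r\in K[\by]$, and suppose that $\beta\in K[[z]]^r$ satisfies $\beta_i=z\Phi_i(\beta)$ for each $i$.
Put $J=\det(\delta_{ij}-z\,\partial\Phi_i/\partial y_j)$.
Then, for every $g\in K[\by][[z]]$,
\[
	g(\beta)=\CT_\by\frac{g\,J}{\prod_{i=1}^r(1-z\Phi_i/y_i)}.
\]
\end{lemma}

\begin{proof}
Put $f_i=y_i-z\Phi_i$, and for $g\in K[\by][[z]]$ let
\[
	\Lambda(g)=\CT_\by\Bigl(g\prod_{i}\frac{y_i}{f_i}\Bigr).
\]
We show that $\Lambda(g)=g(\beta)\Lambda(1)$ for all $g$, and that $\Lambda(J)=1$.
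The lemma follows, as then $\Lambda(gJ)=g(\beta)J(\beta)\Lambda(1)=g(\beta)\Lambda(J)=g(\beta)$.

\emph{Step 1: $\Lambda(g)=g(\beta)\Lambda(1)$.}
For $h\in K[\by][[z]]$ we have $\Lambda(f_ih)=0$, because every monomial of
$y_ih\prod_{j\neq i}(1-z\Phi_j/y_j)^{-1}$
has a positive exponent of $y_i$.
We also have $f_i(\beta)=0$.
Thus the $K[[z]]$-linear map $D(g)=\Lambda(g)-g(\beta)\Lambda(1)$ vanishes on $K[[z]]$ and satisfies $D(y_ih)=zD(\Phi_ih)$.
Any $g$ can be written as $g_0+\sum_iy_ih_i$ with $g_0\in K[[z]]$ and $h_i\in K[\by][[z]]$, and then $D(g)=zD(\sum_i\Phi_ih_i)$.
Iterating, $D(g)$ is divisible by every power of $z$, and so is zero.

\emph{Step 2: $\Lambda(J)=1$.}
Let $\theta_j=y_j\,\partial/\partial y_j$ and $\ell_i=\log(1-z\Phi_i/y_i)$, which lies in $K[\by^{\pm1}][[z]]$.
Then $\theta_jf_i/f_i=\delta_{ij}+\theta_j\ell_i$, and therefore
\[
	J\prod_i\frac{y_i}{f_i}
	=\det(\delta_{ij}+\theta_j\ell_i)
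	=1+\sum_{\emptyset\neq U\subseteq\{1,\ldots,r\}}\det(\theta_j\ell_i)_{i,j\in U}.
\]
We claim that each minor in the sum has constant term zero, whatever the series $\ell_i$ may be.
By multilinearity, it suffices to treat monomials $\ell_i=\by^{a_i}$ with $a_i=(a_{i1},\ldots,a_{ir})\in\Z^r$.
The minor is then $\det(a_{ij})_{i,j\in U}\cdot\by^{a}$, where $a=\sum_{i\in U}a_i$.
If $a\neq0$, this has no constant term.
If $a=0$, the rows of $(a_{ij})_{i,j\in U}$ sum to zero, so the determinant vanishes.
\end{proof}

\section{Coset-labelled paths}\label{sec:cosets}

By a \emph{machine} we mean a finite directed graph, with loops and multiple edges allowed, together with a start vertex $o$, a set $\Omega$ of final vertices, and a label from $H$ on each edge.
The label of a path is the product of the labels of its edges.
A path is \emph{successful} if it runs from $o$ to $\Omega$ and has trivial label.

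\begin{lemma}\label{lem:machine}
There is a machine with exactly $c_k$ successful paths of length $k$, for each $k\geq0$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $R$, with states $\mathcal{Q}$, transition function $\delta$, start state $q_0$ and accepting states $\mathcal{A}$.
Let $T\ni1$ be a set of representatives for the right cosets of $H$ in $G$.
The machine has vertex set $\mathcal{Q}\times T$, with $o=(q_0,1)$ and $\Omega=\mathcal{A}\times\{1\}$.
For each vertex $(q,\tau)$ and each $x\in X$, write $\tau x=h\tau'$ with $h\in H$ and $\tau'\in T$, and draw an edge labelled $h$ from $(q,\tau)$ to $(\delta(q,x),\tau')$.

Paths of length $k$ from $o$ correspond bijectively to words $w\in X^*$ of length $k$.
By induction on $k$, if $\overline{w}=h\tau$ with $h\in H$ and $\tau\in T$, then the path of $w$ has label $h$ and ends at $(\delta(q_0,w),\tau)$.
So this path is successful exactly when $w\in R$ and $\overline{w}=1$.
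\end{proof}

Let $S\subseteq F_m$ consist of a free basis, its inverses, and the identity.
The set $E=\{-1,0,1\}^n\times S$ generates $H$ as a monoid and contains the identity.
Hence, for some $L\geq1$, each of the finitely many edge labels in Lemma~\ref{lem:machine} is a product of exactly $L$ elements of $E$.
Subdivide each edge into $L$ edges carrying these factors in order.
We obtain a machine $\Gamma$, with labels in $E$, whose successful paths are counted by $C_R(z^L)$.

\section{On walks which return to the identity}\label{sec:walks}

Let $V$ be the vertex set of $\Gamma$, let $\bu=(u_1,\ldots,u_n)$, and let $K=\Q[\bu^{\pm1}]$.
For $s\in S$, define a $V\times V$ matrix $A_s$ over $K$ as follows: each edge from $v$ to $v'$ with label $(a,s)$ contributes $\bu^a$ to the $(v,v')$ entry.
We regard $S$ as an alphabet, in which $1$ is a letter, and give the word $s_1\cdots s_k\in S^*$ the \emph{weight} $z^kA_{s_1}\cdots A_{s_k}$.

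Let $W$ be the total weight of the words which represent $1\in F_m$.
Then $W_{v,v'}$ is the sum of $z^k\bu^a$ over all paths from $v$ to $v'$ with a label of the form $(a,1)$, where $k$ is the length of the path.
Thus
\begin{equation}\label{eq:count}
	C_R(z^L)=\CT_\bu\sum_{v\in\Omega}W_{o,v}.
\end{equation}

A word in $S^*$ describes a walk in the Cayley tree of $F_m$ from any given vertex, where the letter $1$ is a step that stays in place.
For $\gamma\in F_m$, let $B_\gamma$ be the total weight of the walks which start at $\gamma$ and stop at their first visit to $1$.
In particular, $B_1$ is the identity matrix $I$.

\begin{lemma}\label{lem:tree}
For each $s\in S\setminus\{1\}$, we have
\[
	B_s=z\Bigl(A_{s^{-1}}+\sum_{t\in S\setminus\{s^{-1}\}}A_tB_tB_s\Bigr),
	\qquad\text{and}\qquad
	W=\Bigl(I-z\sum_{t\in S}A_tB_t\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Splitting off the first step gives $B_s=z\sum_{t\in S}A_tB_{st}$, and the term with $t=s^{-1}$ is $zA_{s^{-1}}$.
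If $t\neq s^{-1}$, then a walk from $st$ cannot reach $1$ before it has visited $s$, since we are in a tree.
Cutting at the first visit to $s$, and translating the first piece by $s^{-1}$, gives $B_{st}=B_tB_s$.
This proves the first formula.

A non-empty closed walk at $1$ splits uniquely into a step to some $t\in S$, a walk counted by $B_t$, and a closed walk at $1$.
Hence $W=I+z\sum_{t\in S}A_tB_tW$, which is the second formula.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to apply Lemma~\ref{lem:lagrange} to the system in Lemma~\ref{lem:tree}.

\StateA

\begin{proof}
For each $s\in S\setminus\{1\}$, let $Y_s$ be a $V\times V$ matrix of new variables, and list all of these variables as $\by=(y_1,\ldots,y_r)$, where $r=2m|V|^2$.
Put $Y_1=I$.
If $y_i$ is an entry of $Y_s$, let $\beta_i$ be the corresponding entry of $B_s$, and let $\Phi_i\in K[\by]$ be the corresponding entry of
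\[
	A_{s^{-1}}+\sum_{t\in S\setminus\{s^{-1}\}}A_tY_tY_s.
\]
Finally, let
\[
	g=\sum_{v\in\Omega}\Bigl(\bigl(I-z\textstyle\sum_{t\in S}A_tY_t\bigr)^{-1}\Bigr)_{o,v}\in K[\by][[z]].
\]
Lemma~\ref{lem:tree} says that $\beta_i=z\Phi_i(\beta)$ and $g(\beta)=\sum_{v\in\Omega}W_{o,v}$.
By \eqref{eq:count} and Lemma~\ref{lem:lagrange},
\begin{equation}\label{eq:formula}
	C_R(z^L)=\CT_\bu\CT_\by\Psi,
	\quad\text{where}\quad
	\Psi=\frac{g\cdot\det(\delta_{ij}-z\,\partial\Phi_i/\partial y_j)}{\prod_{i=1}^r(1-z\Phi_i/y_i)}.
\end{equation}

Now replace $z$ by $z\pi$, where $\pi=u_1\cdots u_n\,y_1\cdots y_r$.
As the labels of $\Gamma$ lie in $E$, no variable has exponent below $-1$ in $\Phi_i/y_i$, in $\partial\Phi_i/\partial y_j$, or in an entry of $A_tY_t$.
So each of these becomes a polynomial when multiplied by $\pi$.
Applying Cramer's rule to $g$, we find that $\Psi(\bu,\by,z\pi)$ is a quotient of two polynomials whose denominator equals $1$ at $z=0$; that is, it is a rational series.
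Its coefficient of $(z\pi)^k$ is the coefficient of $z^k\bu^0\by^0$ in $\Psi$.
By \eqref{eq:formula}, its diagonal is therefore $C_R(z^L)$, and Lemma~\ref{lem:section} completes the proof.
\end{proof}

We have not tried to minimise the number of variables, which is $1+n+r$ and, unlike in \cite{Bishop}, grows with the automaton for $R$ when $m\geq1$.
Symmetry can reduce it considerably.

\begin{example}
Let $G=\Z^n\times F_m$ with $m\geq1$, with its standard symmetric generating set and $R=X^*$.
We may take $L=1$ and a machine with one vertex, so that $A_1=\alpha=\sum_i(u_i+u_i^{-1})$ and $A_s=1$ for $s\neq1$.
The series $B_s$ with $s\neq1$ all coincide, so a single unknown $y$ suffices, with $\Phi=1+\alpha y+(2m-1)y^2$.
This gives
\[
	C_R(z)=\CT_\bu\CT_y
	\frac{1-z\bigl(\alpha+(4m-2)y\bigr)}
	{\bigl(1-z(\alpha+2my)\bigr)\bigl(1-z(y^{-1}+\alpha+(2m-1)y)\bigr)}.
\]
For $F_2$, the right-hand side expands as $1+4z^2+28z^4+\cdots$.
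\end{example}

We turn to the Baumslag-Solitar groups.

\StateCor

\begin{proof}
The group $\mathrm{BS}(0,0)$ is free, and the sign of $N$ does not affect the group, so let $N\geq1$.
The element $a^N$ is central and of infinite order, and the quotient by it is $(\Z/N\Z)*\Z$.
In this quotient, the elements $a^ita^{-i}$ with $0\leq i<N$ freely generate a subgroup of index $N$.
Its preimage is a central extension of $F_N$ by $\Z$, which splits since $F_N$ is free.
Thus $\Z\times F_N$ has finite index in $\mathrm{BS}(N,N)$, and Theorem~A applies.
\end{proof}

When there is no free factor, Lemma~\ref{lem:machine} is all that we need.
To preserve positivity, we shorten the labels by division with remainder instead of subdivision.

\StateB

\begin{proof}
Apply Lemma~\ref{lem:machine} with $H=\Z^n$, and let $M\geq1$ bound the absolute values of the coordinates of all edge labels.
We build a weighted graph whose vertices are the pairs $(v,b)$, where $v$ is a vertex of the machine and $b\in\{0,\ldots,M-1\}^n$.
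For each such pair, and each edge from $v$ to $v'$ with label $a$, write $b+a=Me+b'$ with $e\in\Z^n$ and $b'\in\{0,\ldots,M-1\}^n$.
Draw an edge from $(v,b)$ to $(v',b')$ with weight $zu_1\cdots u_n\bu^e$.
Each $e_i\geq-1$, so this weight has no negative exponents.

A path in the machine from $o$ to $v$, of length $k$, lifts uniquely to a path from $(o,0)$.
If its label is $Me+b$ with $b\in\{0,\ldots,M-1\}^n$, then the lift ends at $(v,b)$, and the product of its weights is $(zu_1\cdots u_n)^k\bu^e$.
Hence $C_R(z)=\Diag(f)$, where $f$ is the total weight of the paths from $(o,0)$ to $\Omega\times\{0\}$.

That $f$ is $\N$-rational is Kleene's classical argument.
Let $f^U_{p,q}$ be the total weight of the non-empty paths from $p$ to $q$ whose intermediate vertices lie in the set $U$.
These series are divisible by $z$, those with $U=\emptyset$ lie in $\N[\bu,z]$, and for $p'\notin U$ we have
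\[
	f^{U\cup\{p'\}}_{p,q}=f^U_{p,q}+f^U_{p,p'}\,\bigl(1-f^U_{p',p'}\bigr)^{-1}f^U_{p',q}.
\]
By induction on $|U|$ they are all $\N$-rational.
Finally, $f$ is a finite sum of such series, plus $1$ if $o\in\Omega$.
\end{proof}

\end{document}
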